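\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\tc}{\operatorname{tc}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Polynomial and constant diameter bounds\\ for Ryser-type covering theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ryser's problem asks how many monochromatic components are needed to cover the vertices of an $r$-edge-coloured graph with independence number $\alpha$. The bound $(r-1)\alpha$ is a theorem of K\H onig for $r=2$ and of Aharoni for $r=3$. Pokrovskiy showed that whenever this bound holds, the components can be replaced by subgraphs whose diameter is at most a triply exponential function of $\alpha$.

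We reduce the diameter to $O_r(\alpha^{r-1})$. More generally, if every induced subgraph of an $r$-edge-coloured graph is covered by $t$ monochromatic components, then the graph is covered by $t$ monochromatic trees of diameter at most $3\binom{t+r-1}{r-1}$. This order in $t$ is optimal for each $r\geq3$. We also remove the dependence on $\alpha$ altogether for every real $c>r-1$: if $c\alpha$ components always suffice, then so do $c\alpha$ trees whose diameter depends only on $r$ and $c$.
\end{abstract}

\section{Introduction}

All graphs and hypergraphs in this paper are finite. In an \emph{$r$-coloured graph} $G$, each edge carries one or more of the colours $1,\dots,r$. A \emph{monochromatic component} is a component of the spanning subgraph formed by the edges of one colour. It may be a single vertex, and components of different colours are regarded as different objects. A \emph{covering set} for $G$ is a set of monochromatic connected subgraphs which together contain all vertices of $G$. We write $\tc(G)$ for the least size of a covering set and $\alpha(G)$ for the independence number.

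The parameter $\tc$ is a hypergraph cover number in disguise. Form an $r$-partite $r$-uniform hypergraph $H$ whose vertices are the monochromatic components of $G$, and in which each $v\in V(G)$ contributes the edge consisting of the $r$ components containing $v$. The vertex cover number and the matching number of $H$ satisfy
\begin{equation}\label{eq:dual}
\tau(H)=\tc(G)\qquad\text{and}\qquad \nu(H)\leq\alpha(G).
\end{equation}
The central problem on these parameters is the following (see \cite{DKMS} for a survey).

\begin{conjecture}[Ryser]\label{con:Ryser}
If $r\geq2$ and $H$ is an $r$-partite $r$-uniform hypergraph, then $\tau(H)\leq(r-1)\nu(H)$. In other words, all $r$-coloured graphs satisfy $\tc(G)\leq(r-1)\alpha(G)$.
\end{conjecture}

K\H onig \cite{Kon} proved this for $r=2$, and Aharoni \cite{A} for $r=3$. For $r\in\{4,5\}$ it holds when $G$ is complete, by work of Gy\'arf\'as and Tuza (see \cite{T,DKMS}), and Haxell and Scott \cite{HS} proved that $\tau\leq(r-\varepsilon)\nu$ for some $\varepsilon>0$. A recent preprint \cite{O} gives counterexamples for infinitely many large $r$. We therefore look for statements which apply to whichever bound is true.

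Mili\'cevi\'c \cite{M}, for complete graphs, and DeBiasio, Kamel, McCourt and Sheats \cite{DKMS}, in general, proposed that the members of the covering set can be taken to have bounded diameter. The first result valid for all values of $\alpha(G)$ concerned two colours.

\begin{theorem}[DeBiasio, Gir\~ao, Haxell, Stein \cite{DGHS}]\label{thm:DGHS}
A $2$-coloured graph with independence number $\alpha$ has a covering set of at most $\alpha$ subgraphs of diameter at most $8\alpha^2+12\alpha+6$.
\end{theorem}

These authors raised the possibility that, for more colours, Conjecture~\ref{con:Ryser} implies its own bounded diameter version. Pokrovskiy confirmed this.

\begin{theorem}[Pokrovskiy \cite{P}]\label{thm:P}
If Conjecture~\ref{con:Ryser} holds for all $r$-coloured graphs with independence number $\alpha$, then each of them has a covering set of at most $(r-1)\alpha$ subgraphs of diameter at most $9^{r^{2^{(r+\alpha)^{4r}}}}$.
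\end{theorem}

Two questions about the diameter remain. Pokrovskiy \cite{P} suggested that a polynomial bound should hold for general $r$, as it does in Theorem~\ref{thm:DGHS}. It has also been asked repeatedly \cite{DKMS,DGHS,GS,P} whether the diameter needs to depend on $\alpha$ at all. For every fixed $r$, we answer the first question and prove an asymptotic form of the second.

Our first theorem makes no reference to the independence number.

\begin{theorem}\label{thm:poly}
Let $r\geq2$ and $t\geq1$, and let $G$ be an $r$-coloured graph such that $\tc(G[X])\leq t$ for all $X\subseteq V(G)$. Then $G$ has a covering set of at most $t$ trees of diameter at most $3\binom{t+r-1}{r-1}$.
\end{theorem}

Passing to an induced subgraph does not increase the independence number. So, taking $t=(r-1)\alpha$, we may replace the diameter in Theorem~\ref{thm:P} by
\[
3\binom{(r-1)(\alpha+1)}{r-1}\leq 3\bigl(e(\alpha+1)\bigr)^{r-1}.
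\]
The known covering theorems now give the following.

\begin{corollary}\label{cor:cases}
Let $G$ be an $r$-coloured graph with independence number $\alpha$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $r=2$, then $\alpha$ monochromatic trees of diameter at most $3\alpha+3$ cover $G$.
\item If $r=3$, then $2\alpha$ monochromatic trees of diameter at most $6\alpha^2+9\alpha+3$ cover $G$.
\item If $r=5$ and $G$ is complete, then four monochromatic trees of diameter at most $210$ cover $G$.
\item If $2\leq r\leq5$ and $G$ is complete bipartite, then $2r-2$ monochromatic trees of diameter at most $3\binom{3r-3}{r-1}+6$ cover $G$.
\end{enumerate}
\end{corollary}

Part (iv) uses a slight extension of Theorem~\ref{thm:poly}, given in Section~\ref{sec:poly}. It settles the cases $r=4,5$ of a conjecture from \cite{DKMS} which was known for $r\leq3$ (see \cite[Conjecture~1.2]{DGS}).

Our second theorem gives a diameter that is independent of $\alpha$.

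\begin{theorem}\label{thm:const}
Let $r\geq2$ and $k\geq1$ be integers, and let $c\geq r-1+1/k$. Suppose that $\tau(H)\leq c\,\nu(H)$ for all $r$-partite $r$-uniform hypergraphs $H$. Then every $r$-coloured graph $G$ has a covering set of at most $c\,\alpha(G)$ trees of diameter at most
\[
2k\left(\binom{(r-1)k}{r-1}+2\right)^2.
\]
\end{theorem}

Thus, if Conjecture~\ref{con:Ryser} fails for a given $r$, then the best linear bound for that $r$ holds unchanged for trees of diameter $O_r(1)$. If it is true for $r$, then $(r-1+\varepsilon)\alpha$ trees of diameter $O_r(\varepsilon^{1-2r})$ suffice, for every $\varepsilon\in(0,1]$. In particular, every $3$-coloured graph is covered by $(2+\varepsilon)\alpha$ monochromatic trees of diameter $O(\varepsilon^{-5})$. Likewise, for $r\in\{4,5\}$ the Haxell--Scott theorem gives covers by $(r-\varepsilon)\alpha$ trees, with both $\varepsilon>0$ and the diameter absolute constants. The closest earlier result of this kind is that of Gy\'arf\'as and S\'ark\"ozy \cite{GS}, who cover a $2$-coloured graph by $\lfloor3\alpha/2\rfloor$ subgraphs of diameter at most $4$. Our proof does not reach the endpoint $c=r-1$.

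Finally, the exponent in Theorem~\ref{thm:poly} cannot be lowered for any $r\geq3$.

\begin{theorem}\label{thm:sharp}
Let $r\geq3$, $n\geq1$ and $t=(r-1)(2n-1)+4$. There is an $r$-coloured graph $G$ such that $\tc(G[X])\leq t$ for all $X\subseteq V(G)$, but every covering set for $G$ of size at most $t$ has a member of diameter greater than $n^{r-1}$.
\end{theorem}

\section{Proof of Theorem \ref{thm:poly}}\label{sec:poly}

For a set $S$ of vertices in an $r$-coloured graph $G$, let $N^i_{\leq d}(S)$ consist of the vertices that can be reached from $S$ by a path in $G$ of colour $i$ and length at most $d$. We call $N^i_{\leq d}(v):=N^i_{\leq d}(\{v\})$ a \emph{ball} of colour $i$ and radius $d$. It is spanned by a monochromatic tree of diameter at most $2d$.

Both of our upper bounds rest on the skew version of Bollob\'as's set-pair inequality \cite{B}.

\begin{theorem}[Frankl \cite{Fr}, Kalai \cite{Ka}]\label{thm:skew}
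Let $(A_1,B_1),\dots,(A_m,B_m)$ be pairs of sets with $|A_j|\leq a$ and $|B_j|\leq b$. If $A_j\cap B_j=\emptyset$ for all $j$, and $A_h\cap B_j\neq\emptyset$ for all $h<j$, then $m\leq\binom{a+b}{a}$.
\end{theorem}

Set-pair inequalities are a classical tool for cover numbers, and Buci\'c, Kor\'andi and Sudakov \cite{BKS} have used them in the study of monochromatic covers. As in \cite{P}, we repeatedly cover a small configuration, enlarge the members of the cover, and add a vertex that is still uncovered. The new point is that Theorem~\ref{thm:skew}, applied inside a single component, keeps all components of the configuration small.

We prove the following statement. Theorem~\ref{thm:poly} is the case $S=\emptyset$.

\begin{theorem}\label{thm:rooted}
Let $r\geq2$ and $t\geq1$. Let $G$ be an $r$-coloured graph and $S\subseteq V(G)$, and suppose that $\tc(G[X])\leq t$ whenever $S\subseteq X\subseteq V(G)$. Then $G$ has a covering set of at most $t$ trees of diameter at most $3L$, where $L=\binom{t+r-1}{r-1}+|S|$.
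\end{theorem}

\begin{proof}
Suppose not. Call a set $X\supseteq S$ \emph{fragmented} if each monochromatic component of $G[X]$ has at most $L$ vertices. The set $X_0:=S$ is fragmented.

Given a fragmented set $X_{j-1}$, let $\cC_j$ be a set of at most $t$ monochromatic components of $G[X_{j-1}]$ which cover $X_{j-1}$. For $C\in\cC_j$ of colour $i$, put
\[
C^+:=N^i_{\leq L}(V(C)),
\]
with distances taken in $G$. Since $C$ is connected and has at most $L$ vertices, its radius is at most $L/2$. Hence $C^+$ is spanned by a tree of colour $i$ and diameter at most $3L$. By our supposition, there is a vertex $x_j$ such that
\begin{equation}\label{eq:far}
x_j\notin C^+\quad\text{for all }C\in\cC_j.
\end{equation}
In particular $x_j\notin X_{j-1}$. Set $X_j:=X_{j-1}\cup\{x_j\}$.

As $G$ is finite, we eventually reach a first index $m$ for which $X_m$ is not fragmented. We may assume that $G[X_m]$ has a component of colour $1$ with more than $L$ vertices. This component contains a tree $Y$ of colour $1$ with exactly $L+1$ vertices. Let $Q:=\{j:x_j\in V(Y)\}$. Then
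\begin{equation}\label{eq:Q}
|Q|\geq L+1-|S|>\binom{t+r-1}{r-1},
\end{equation}
and
\begin{equation}\label{eq:close}
x_j\in N^1_{\leq L}(x_h)\quad\text{for all }h,j\in Q.
\end{equation}

Let $F:=G[X_{m-1}]$. For $j\leq m$, each $C\in\cC_j$ lies in a unique component $\widehat C$ of $F$ of the same colour. For $j\in Q$, put $B_j:=\{\widehat C:C\in\cC_j\}$. If $j<m$, let $A_j$ be the set of components of $F$ of colours $2,\dots,r$ that contain $x_j$, and let $A_m:=\emptyset$. Thus $|A_j|\leq r-1$ and $|B_j|\leq t$.

We have $A_j\cap B_j=\emptyset$. Indeed, for $C\in\cC_j$ the component $\widehat C$ has at most $L$ vertices, because $X_{m-1}$ is fragmented. So $V(\widehat C)\subseteq C^+$, and $x_j\notin V(\widehat C)$ by \eqref{eq:far}.

Now let $h<j$ be elements of $Q$. Since $x_h\in X_{j-1}$, some $C\in\cC_j$ contains $x_h$. If $C$ had colour $1$, then \eqref{eq:close} would give $x_j\in C^+$, contrary to \eqref{eq:far}. So $C$ has one of the colours $2,\dots,r$, and $\widehat C\in A_h\cap B_j$.

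Theorem~\ref{thm:skew} now gives $|Q|\leq\binom{t+r-1}{r-1}$, which contradicts \eqref{eq:Q}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cases}]
For (i), (ii) and (iii), apply Theorem~\ref{thm:poly} with $t=\alpha$, $t=2\alpha$ and $t=4$, using the theorems of K\H onig, Aharoni and Tuza respectively. For (iv), let $S$ consist of one vertex from each side of $G$. Every induced subgraph containing $S$ is complete bipartite with both sides nonempty. Chen, Fujita, Gy\'arf\'as, Lehel and T\'oth \cite{CFGLT} proved that such graphs satisfy $\tc\leq2r-2$ when $2\leq r\leq5$. So Theorem~\ref{thm:rooted} applies with $t=2r-2$.
\end{proof}

\section{Proof of Theorem \ref{thm:const}}\label{sec:const}

Fix $r\geq2$ and $k\geq1$, and put
\[
T:=\binom{(r-1)k}{r-1}\qquad\text{and}\qquad R:=k(T+2)^2.
\]
We write $N[J]$ for the set $J$ together with all its neighbours, in any colour.

We follow the plan of \cite{DGHS}: inside a long monochromatic component we look for an independent set $J$ such that $N[J]$ is cheap to cover, and then delete $N[J]$. The easy case of the next lemma extends the reduction used for $r=k=2$ in \cite{GS}. In the other case, Theorem~\ref{thm:skew} takes the place of the alternating paths of \cite{DGHS}.

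\begin{lemma}\label{lem:reduce}
Suppose that an $r$-coloured graph $G$ has a monochromatic component of diameter at least $R$. Then there is a nonempty independent set $J$ such that $N[J]$ is covered by at most $(r-1+1/k)|J|$ balls of radius $R$.
\end{lemma}

\begin{proof}
We may assume that the component has colour $1$. Let $p_0p_1\dots p_R$ be a path of colour $1$ which is a shortest such path between its ends, and put $U_1:=N^1_{\leq R-1}(p_0)$.

Suppose first that $U_1$ contains an independent set $J$ of size $k$. Then $N[J]$ is covered by $N^1_{\leq R}(p_0)$ and the balls $N^i_{\leq R}(x)$ with $x\in J$ and $2\leq i\leq r$. These are $(r-1)k+1$ balls, as required. So we may assume that
\begin{equation}\label{eq:small}
\text{every independent subset of $U_1$ has at most $k-1$ vertices.}
\end{equation}

For $j=1,2,\dots$ in turn, choose a maximal independent subset $J_j$ of $U_j$, and define
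\begin{equation}\label{eq:U}
U_{j+1}:=\bigl\{v\in V(G): N^1_{\leq1}(v)\subseteq U_j\setminus N^1_{\leq1}(J_j)\bigr\}.
\end{equation}
Then $U_1\supseteq U_2\supseteq\cdots$, and $|J_j|\leq k-1$ by \eqref{eq:small}.

We first check that these sets do not run out too soon. For $1\leq j\leq T+1$ we have
\begin{equation}\label{eq:contain}
U_j\supseteq N^1_{\leq R-j}(p_0)\setminus\bigcup_{h<j}N^1_{\leq j-h+1}(J_h).
\end{equation}
This is clear for $j=1$. Suppose it holds for $j$, let $v$ belong to the right-hand side for $j+1$, and let $u\in N^1_{\leq1}(v)$. In colour $1$, the vertex $u$ is at distance at most $R-j$ from $p_0$, and at distance more than $j-h+1$ from $J_h$ for each $h\leq j$. Hence $u\in U_j\setminus N^1_{\leq1}(J_j)$. Thus $v\in U_{j+1}$, which proves \eqref{eq:contain}.

A ball of colour $1$ and radius $d$ contains at most $2d+1$ vertices of our shortest path. By \eqref{eq:contain}, the number of vertices among $p_0,\dots,p_{R-T-1}$ that lie outside $U_{T+1}$ is therefore at most
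\[
(k-1)\sum_{d=2}^{T+1}(2d+1)\leq(k-1)(T+2)^2<R-T.
\]
So $U_{T+1}\neq\emptyset$, and all of $J_1,\dots,J_{T+1}$ are nonempty.

We claim that, for some $j\leq T+1$,
\begin{equation}\label{eq:absorb}
N^1_{\leq1}(J_j)\subseteq\bigcup_{i=2}^rN^i_{\leq R}(J_j).
\end{equation}
This will finish the proof, since the right-hand side is a union of $(r-1)|J_j|$ balls of radius $R$, and it then contains all of $N[J_j]$.

Suppose the claim is false. For each $j\leq T+1$, pick a vertex $v_j$ which lies in the left-hand side of \eqref{eq:absorb} but not in the right-hand side. Let $F$ be the subgraph of $G$ induced by $\bigcup_{j\leq T+1}(J_j\cup\{v_j\})$. Among the components of $F$ of colours $2,\dots,r$, let $A_j$ consist of those that meet $J_j$, and let $B_j$ consist of those that contain $v_j$. Then
\[
|A_j|\leq(r-1)(k-1)\qquad\text{and}\qquad |B_j|=r-1.
\]
The graph $F$ has at most $k(T+1)<R$ vertices, so its monochromatic components have diameter less than $R$. By the choice of $v_j$, it follows that $A_j\cap B_j=\emptyset$.

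Now let $h<j$. We have $J_j\subseteq U_{h+1}$ and $v_j\in N^1_{\leq1}(J_j)$, so \eqref{eq:U} gives
\[
v_j\in U_h\setminus N^1_{\leq1}(J_h).
\]
As $J_h$ is a maximal independent subset of $U_h$, there is an edge from $v_j$ to $J_h$. This edge belongs to $F$ and does not have colour $1$. Hence $A_h\cap B_j\neq\emptyset$.

Theorem~\ref{thm:skew} now gives $T+1\leq\binom{(r-1)k}{r-1}=T$, a contradiction.
\end{proof}

Iterating the lemma gives a decomposition which holds for all $r$-coloured graphs, with no hypothesis on hypergraphs.

\begin{theorem}\label{thm:decomp}
Every $r$-coloured graph $G$ has an induced subgraph $G'$, possibly empty, such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item all monochromatic components of $G'$ have diameter less than $R$, and
\item $V(G)\setminus V(G')$ is covered by at most $(r-1+1/k)(\alpha(G)-\alpha(G'))$ monochromatic trees of $G$ of diameter at most $2R$.
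\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $|V(G)|$. If $G$ itself satisfies (a), take $G'=G$. Otherwise let $J$ be given by Lemma~\ref{lem:reduce}, and let $G_1:=G-N[J]$. The union of $J$ with any independent set of $G_1$ is independent, so $|J|\leq\alpha(G)-\alpha(G_1)$. Take the subgraph $G'$ and the trees that induction provides for $G_1$, and add a tree of diameter at most $2R$ for each of the balls covering $N[J]$. The total number of trees is at most
\[
(r-1+1/k)\bigl(|J|+\alpha(G_1)-\alpha(G')\bigr)\leq(r-1+1/k)\bigl(\alpha(G)-\alpha(G')\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
Let $G'$ be as in Theorem~\ref{thm:decomp}. By \eqref{eq:dual} and the hypothesis, $G'$ is covered by at most $c\,\alpha(G')$ of its monochromatic components. By (a), each of them has a spanning tree of diameter at most $2R$. By (b), a further $c(\alpha(G)-\alpha(G'))$ or fewer such trees cover the rest of $G$.
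\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}

Let $\Gamma$ be the graph consisting of disjoint cliques $I_2,\dots,I_r$ of size $n$, together with two further nonadjacent vertices $y$ and $z$, each with neighbourhood $I_2$. It has $m:=(r-1)n+2$ vertices, and $t=2m-(r-1)$. An independent set of $\Gamma$ has at most $r$ vertices, and one with exactly $r$ vertices contains both $y$ and $z$.

For each $a\in V(\Gamma)$ we introduce three coloured \emph{symbols} $u_a$, $u'_a$ and $w_a$. The symbol $w_a$ has colour $1$. The symbol $u_a$ has colour $j$ if $a\in I_j$, and colour $2$ if $a\in\{y,z\}$. The symbol $u'_a$ has colour $3$ if $u_a$ has colour $2$, and colour $2$ otherwise. The vertices of $G$ are the following sets of symbols:
\begin{itemize}
\item the \emph{ordinary vertices} $\{u_a,w_a\}$ and $\{u'_a,w_a\}$ for $a\in V(\Gamma)$, and $\{u_a,u'_b\}$ for each ordered pair $(a,b)$ of adjacent vertices of $\Gamma$;
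\item the \emph{path vertices} $\{u_y\}$, $\{u_z\}$, and $\{u_{a_2},\dots,u_{a_r}\}$ for $(a_2,\dots,a_r)\in I_2\times\dots\times I_r$.
\end{itemize}
For each symbol, put a clique of its colour on the vertices containing it. Also put a path $P$ of colour $1$ through the $n^{r-1}+2$ path vertices, with ends $\{u_y\}$ and $\{u_z\}$. (Some edges may receive several colours.) The symbols in any one vertex have distinct colours, and path vertices have no symbol of colour $1$. So every monochromatic component is the clique of a symbol, the path $P$, or a single vertex.

For an independent set $S$ of $\Gamma$, let $\cC(S)$ consist of the cliques of the symbols $w_a$ with $a\in S$, and of the symbols $u_a,u'_a$ with $a\notin S$. These $2m-|S|$ cliques cover all ordinary vertices. They miss a path vertex exactly when it is a subset of $\{u_a:a\in S\}$.

Let $X\subseteq V(G)$, and fix $b_j\in I_j$ for $3\leq j\leq r$. If $X$ contains all path vertices, then $P$ and the $t-1$ cliques of $\cC(\{y,z,b_3,\dots,b_r\})$ cover $X$. Otherwise $X$ omits some path vertex $p$. According as $p$ is $\{u_y\}$, $\{u_z\}$ or $\{u_{a_2},\dots,u_{a_r}\}$, let $S$ be
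\[
\{y,b_3,\dots,b_r\},\qquad\{z,b_3,\dots,b_r\}\qquad\text{or}\qquad\{a_2,\dots,a_r\}.
\]
The $t$ cliques of $\cC(S)$ then miss only $p$. Since a clique restricted to $X$ is still a clique, $\tc(G[X])\leq t$ in all cases.

Now suppose that $G$ has a covering set of size at most $t$ whose members have diameter at most $n^{r-1}$. Let $q$ of the members be subpaths of $P$. None of these contains both ends of $P$. Each other member lies in the clique of some symbol. So there is a set $\Sigma$ of at most $t-q$ symbols which meets every vertex outside the $q$ subpaths, and in particular every ordinary vertex.

Let $S:=\{a\in V(\Gamma):u_a,u'_a\notin\Sigma\}$. The vertices $\{u_a,u'_b\}$ show that $S$ is independent in $\Gamma$. If either of $u_a,u'_a$ is missing from $\Sigma$, then $w_a\in\Sigma$. Thus $\Sigma$ contains one of the three symbols of $a$ when $a\in S$, and at least two when $a\notin S$. Hence $2m-|S|\leq t-q$, that is,
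\[
|S|\geq r-1+q.
\]
If $q\geq1$, then $q=1$ and $y,z\in S$. Both ends of $P$ must then lie on the single subpath, which is impossible. If $q=0$, then $u_y,u_z\in\Sigma$, so $S=\{a_2,\dots,a_r\}$ with $a_j\in I_j$. But then the vertex $\{u_{a_2},\dots,u_{a_r}\}$ is not covered. This contradiction completes the proof.\qed

\section{Concluding Remarks}

The main problem we leave open is whether Theorem~\ref{thm:const} extends to $c=r-1$. In particular, can every $3$-coloured graph be covered by $2\alpha$ monochromatic trees whose diameter is bounded by an absolute constant? By Theorem~\ref{thm:sharp}, a proof would have to use more than the fact that all induced subgraphs are covered by $2\alpha$ components. In our argument the only loss is the one extra ball in the first case of Lemma~\ref{lem:reduce}.

That loss can be moved from the number of trees to the number of vertices covered. Suppose that Conjecture~\ref{con:Ryser} holds for $r$, and take the covering set given by Theorem~\ref{thm:const} with $c=r-1+1/k$. Assign each vertex to one tree containing it, and keep only the $(r-1)\alpha$ trees that received the most vertices (or all the trees, if there are fewer). These have diameter at most $2R$ and cover all but at most a $1/k$ fraction of the vertices.

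Theorem~\ref{thm:decomp} also has a consequence for every $r$, whether or not Conjecture~\ref{con:Ryser} holds. F\"uredi \cite{Fu} proved that the fractional cover number of an $r$-partite $r$-uniform hypergraph is at most $(r-1)\nu$. So if the monochromatic components of an $r$-coloured graph $G'$ have at most $M$ vertices each, then $|V(G')|\leq(r-1)\alpha(G')M$. Combining this with (a) and (b), we find that every $r$-coloured graph $G$ on $n$ vertices contains a monochromatic tree of diameter at most $2R$ with at least $n/((r-1+1/k)\alpha(G))$ vertices. It would be interesting to remove the term $1/k$ here too.

\end{document}
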